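# Unit Interval Editing: A Single-Exponential Algorithm and a Polynomial Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unit Interval Editing asks whether a graph can be made a unit interval graph by at most $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions. Cao solved it in time $2^{O(k\log k)}(n+m)$, where $k=k_1+k_2+k_3$. We solve it in time $O(10.7^k(n+m))$, which is optimal up to the base under the Exponential Time Hypothesis. We also give a kernel with $O((k_1+1)k^3)$ vertices. In particular, the edge deletion and edge editing problems have kernels with $O(k^3)$ vertices. This proves a conjecture of Cao and answers questions of Bessy and Perez and of Crespelle, Drange, Fomin and Golovach.

## 1. Introduction

An instance of **Unit Interval Editing** is a graph $G$ with $n$ vertices and $m$ edges, together with budgets $k_1,k_2,k_3$ for vertex deletions, edge deletions and edge additions. The task is to turn $G$ into a unit interval graph (equivalently, a proper interval graph) within these budgets. The parameter is $k=k_1+k_2+k_3$, and we assume $k\ge1$. In the *edge editing* problem no vertex may be deleted, and the two edge operations share one budget $k$.

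### Previous results

To our knowledge, the best algorithm for both problems is that of Cao [4], with running time $2^{O(k\log k)}(n+m)$. Its superexponential factor comes from branching on holes of length up to $k_3+3$. Faster algorithms were known when only one type of operation is allowed:

- $O(6^k(n+m))$ for vertex deletion [4], improving [7];
- $O(4^k(n+m))$ for edge deletion [4];
- subexponential parameterized time for edge addition [2].

Cao also obtained $O(10^k(n+m))$ when $k_3=0$.

Polynomial kernels were known for two special cases. Edge addition has a kernel with $O(k^3)$ vertices (Bessy and Perez [1]). Vertex deletion has one with $O(k^4)$ vertices (Ke et al. [9], improving Fomin, Saurabh and Villanger [6]). Bessy and Perez asked whether edge deletion has a polynomial kernel, and Cao [4, Section 6] conjectured that it does. The survey [5] lists the question as open for both edge deletion and edge editing.

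### New results

**Theorem 1.** Unit Interval Editing can be solved deterministically in time $O(10.7^k(n+m))$. The case $k_1=0$ and the edge editing problem can be solved in time $O(6.04^k(n+m))$.

**Theorem 2.** Unit Interval Editing has a kernel with $O((k_1+1)k^3)$ vertices that increases none of the three budgets. The edge deletion and edge editing problems have kernels with $O(k^3)$ vertices.

Theorem 2 recovers the bounds of both [1] and [9] as special cases. We do not improve the running times for the special cases listed above.

As noted in [4], the Exponential Time Hypothesis [8] excludes time $2^{o(k)}n^{O(1)}$ already for vertex deletion. Indeed, attaching two pendant vertices to every vertex is a parameter-preserving reduction from Vertex Cover. So the form of the bound in Theorem 1 is optimal.

The idea behind Theorem 1 is never to branch on a long hole. We guess a vertex that comes first in a component of the solution and attach a pendant vertex to it. From then on, its component contains a constant-size obstruction whenever it contains any obstruction. A structural lemma shows that there are only $O(k)$ candidates for each guess, and that only $O(\sqrt k)$ guesses are nested.

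Branching on small obstructions goes back to Cai [3]. Combining it with circular-arc structure is due to van 't Hof and Villanger [7] and Cao [4]. Our kernel starts, as in [9], from an approximate vertex deletion set and a partition of the remaining graph into cliques. Shrinking large cliques and long path-like parts is also the general plan of [1, 6].

## 2. Preliminaries

We write $N[v]$ for the closed neighborhood of $v$. A vertex $z$ *distinguishes* $u$ and $v$ if $N[z]$ contains exactly one of them. Vertices are *twins* if no vertex distinguishes them. A *hole* is an induced cycle of length at least four, and a graph without holes is *chordal*. Contracting edges preserves chordality.

The *net* and the *tent* each consist of a triangle $v_1v_2v_3$ and an independent set $\{u_1,u_2,u_3\}$. In the net, $u_iv_j$ is an edge exactly when $i=j$. In the tent, it is an edge exactly when $i\ne j$.

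An *umbrella order* is a linear order of the vertices in which $u<v<w$ and $uw\in E$ imply $uv,vw\in E$. Equivalently, every closed neighborhood is an interval of the order. The following conditions are equivalent and can be tested in linear time [11, 12, 13]:

- the graph is a unit interval graph;
- it has an interval model in which no interval properly contains another;
- it has an umbrella order;
- it has no induced claw, net, tent or hole.

We use two immediate properties of umbrella orders.

**(U1)** Both ends of the interval $N[v]$ are nondecreasing in $v$.

**(U2)** For every clique $K$ and vertex $z$, the set $N[z]\cap K$ is a prefix or a suffix of $K$.

A *solution* for $G$ is a unit interval graph $H$ with $V(H)\subseteq V(G)$. Its *operations* are the vertex deletions, followed by the edge deletions and edge additions inside $V(H)$, that turn $G$ into $H$. Its *cost* is the triple counting these three kinds of operations, and its *size* is their total number. Costs are compared coordinatewise. Restricting a solution to an induced subgraph of $G$ does not increase its cost. We write $G\cap H$ for the graph $(V(H),E(G)\cap E(H))$.

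A vertex is *touched* if it is deleted or is an end of a deleted or added edge. A solution of size at most $k$ touches at most $2k$ vertices. Every untouched vertex $u$ satisfies
$$N_H[u]=N_G[u]\cap V(H).$$

A *PHCA graph* is the intersection graph of a family of arcs of a circle that is proper (no arc contains another) and Helly (pairwise intersecting arcs share a point). We take arcs to be closed, with distinct endpoints. A *small obstruction* is an induced claw, $C_4$, $C_5$, net or tent. We use the following results as stated in [4]; they build on [7, 10].

**(F1)** [4, Theorem 2.5] Given a connected graph, one can find in linear time either a small obstruction or a proper Helly arc model. (The third outcome in [4], a "fat $W_5$", exhibits a $C_5$.)

**(F2)** [4, Corollaries 2.3 and 2.7, Proposition 2.6] A chordal PHCA graph is a unit interval graph. In an arc model of a non-chordal PHCA graph, the arcs of every hole cover the circle, and no three or fewer arcs do.

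**(F3)** [4, Lemma 5.2] Given a PHCA graph and an integer $p\ge0$, one can find in linear time a solution that deletes at most $p$ vertices, adds no edge, and subject to this deletes the fewest edges.

**(F4)** [4, Theorem 1.2] Unit interval vertex deletion has a polynomial-time $6$-approximation.

## 3. The algorithm

### 3.1 Branching on small obstructions

To *flip* a pair of vertices is to change its adjacency. The next lemma uses the observation, made for edge deletions in [4], that one flip in a net or tent often forces another.

**Lemma 3.** For every small obstruction $F$ in $G$ there is a list of sets of operations on $F$, called *branches*, such that every solution performs all operations of some branch. The numbers of branches are as follows.

| $F$ | one vertex deletion | one flip | two flips | three flips |
|---|---|---|---|---|
| claw, $C_4$ | 4 | 6 | 0 | 0 |
| $C_5$ | 5 | 5 | 5 | 0 |
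| net | 6 | 3 | 18 | 2 |
| tent | 6 | 0 | 33 | 2 |

*Proof.* Consider a solution that deletes no vertex of $F$, and let $\Delta\neq\emptyset$ be the set of pairs in $F$ that it flips. The claw and $C_4$ are immediate. In a $C_5$, the solution deletes an edge or adds two chords with a common end.

For the net and tent, let $\{i,j,l\}=\{1,2,3\}$. In the table below, take the first row for $F$ whose type of pair occurs in $\Delta$. Except in the net's first row, flipping this pair alone turns the listed four vertices into a claw or $C_4$. So $\Delta$ contains a second pair among these four vertices. The table lists all candidates that are not of an earlier type.

| $F$ | pair | four vertices | second pair | branches |
|---|---|---|---|---|
| net | $u_iv_i$ | – | not needed | 3 |
| net | $v_iv_j$ | $v_i,v_j,v_l,u_l$ | $v_iv_l,\ v_jv_l,\ u_lv_i,\ u_lv_j$ | 9 |
| net | $u_iu_j$ | $u_i,u_j,v_i,v_j$ | $u_iv_j,\ u_jv_i$ | 6 |
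| tent | $v_iv_j$ | $v_i,v_j,v_l,u_l$ | $v_iv_l,\ v_jv_l,\ u_lv_i,\ u_lv_j,\ u_lv_l$ | 12 |
| tent | $u_iu_j$ | $u_i,u_j,v_i,v_j$ | $u_iv_j,\ u_jv_i,\ u_iv_i,\ u_jv_j$ | 12 |
| tent | $u_iv_i$ | $v_i,u_1,u_2,u_3$ | $u_jv_i,\ u_lv_i$ | 6 |
| both | $u_iv_j$ | $u_i,u_j,v_j,v_l$ | $u_iv_l,\ u_jv_l$ | see below |

In the last row, either $\Delta$ contains one of the three sets $\{u_iv_j,u_iv_l\}$, or $u_iv_j\in\Delta$ always implies $u_jv_l\in\Delta$. In the latter case $\Delta$ contains one of the two sets $\{u_iv_j,u_jv_l,u_lv_i\}$. ∎

For every small obstruction, $\beta=10.7$ satisfies
$$\sum_{\text{branches }B}\beta^{-|B|}<1. \tag{1}$$
The tightest case is the net, where $9\beta^2+18\beta+2=1225.01<1225.043=\beta^3$. Without the vertex deletion branches, (1) holds for $\beta=6.04$. The net is again tightest, with $3\beta^2+18\beta+2<220.2<\beta^3$.

### 3.2 Solutions for circular-arc graphs

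For a vertex $r$ of a graph $G$, let $G^r$ be $G$ with a new pendant vertex attached to $r$.

**Lemma 4.** Given a connected graph $K$ and $r\in V(K)$, in linear time we can find a small obstruction in $K^r$ or conclude that $K$ is a unit interval graph.

*Proof.* Apply (F1) to $K^r$, and suppose it returns a model. By (F2) it suffices to show that $K^r$ has no hole. The pendant vertex is on no hole. A hole through $r$ would give a claw centered at $r$, which a proper model excludes. A hole avoiding $r$ would contain no neighbor of the pendant vertex, although its arcs cover the circle. ∎

**Lemma 5.** Let $G$ be a non-chordal PHCA graph and $H$ a solution of size at most $k$. Then one of the following holds.

(a) Some solution adds no edge and costs no more than $H$.

(b) $G$ has at most $8k$ twin classes. Moreover, there are a solution $H_1$ costing no more than $H$ and a vertex $r\in V(H_1)$ such that $H_1^r$ is a unit interval graph and the component of $r$ in $G\cap H_1$ dominates $G$.

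*Proof.* Fix a proper Helly model on the circle $\mathbb R/\mathbb Z$. Each arc lifts to a family of real intervals that are integer translates of each other; we call these the *lifts* of its vertex. No lift contains another. Hence ordering all lifts from left to right gives an umbrella order of their intersection graph.

Say that a subgraph of $G$ *unrolls* if we can choose one lift for each of its vertices so that adjacent vertices get intersecting lifts. Suppose $G\cap H$ unrolls. The chosen lifts then represent a unit interval graph $H^*$ with $G\cap H\subseteq H^*\subseteq G[V(H)]$, which gives (a). So assume that $G\cap H$ does not unroll.

*The root.* A subgraph whose arcs miss a point of the circle unrolls. Hence the arcs of some component $K$ of $G\cap H$ cover the circle, and $K$ dominates $G$. All edges of $H$ leaving $K$ are added edges. Remove them to obtain a solution $H_1$ with $G\cap H_1=G\cap H$. Let $r$ be first in an umbrella order of $H[K]$. Placing the pendant vertex before $r$ shows that $H_1^r$ is a unit interval graph.

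*Claim: $G$ has no induced path $abc$ of untouched vertices.*

We show that such a path would make $G\cap H$ unroll. Fix a lift $\tilde b$ of $b$. No two arcs cover the circle, so each $x\in N_G[b]$ has exactly one lift $\tilde x$ meeting $\tilde b$. No three arcs cover the circle, so $\tilde x$ and $\tilde x'$ meet whenever $x,x'\in N_G[b]$ are adjacent. Name the ends of the path so that $\tilde a$ lies to the left of $\tilde c$. The path is also induced in $H$, so $H$ has an umbrella order with $a<b<c$.

Each $y\notin N_G[b]$ has one lift $y^+$ between $\tilde b$ and $\tilde b+1$. Put $y^-=y^+-1$. For vertices of $H$, choose the lift $\tilde x$ if $x\in N_G[b]$. For $y\notin N_G[b]$, choose $y^+$ if $y>b$ and $y^-$ if $y<b$. We check each edge of $G\cap H$.

Edges inside $N_G[b]$ were handled above. If both ends are outside $N_G[b]$, they lie on the same side of $b$ in the order of $H$, so their chosen lifts meet.

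It remains to consider an edge $xy$ with $x\in N_G[b]$ and $y\notin N_G[b]$. The interval $\tilde x$ meets $y^+$ or $y^-$. By symmetry assume it meets $y^+$. We must show $y>b$.

- Suppose $x\in N_G[a]$. Then $\tilde x$ meets $\tilde a$, so $\tilde x,\tilde c,y^+$ occur in this order. Thus $\tilde c$ meets $y^+$. Hence $y\in N_H[c]\setminus N_H[b]$, which gives $y>b$.
- Suppose $x\notin N_G[a]$. Then $x\in N_H[b]\setminus N_H[a]$, so $x>b$. Since $xy\in E(H)$ and $by\notin E(H)$, again $y>b$.

This proves the claim.

*Twin classes.* Order $V(G)$ cyclically by the arcs. The model is proper and covers the circle, so consecutive vertices are adjacent and each closed neighborhood is a cyclic interval. In particular, each vertex distinguishes at most two consecutive pairs.

By the claim, a consecutive pair of non-twins either contains a touched vertex or is distinguished by one. There are at most $4k$ pairs of each kind. Hence there are at most $8k$ twin classes. ∎

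### 3.3 The procedures

We use two mutually recursive procedures. Each returns a set of triples, discarding those whose sum exceeds its budget $k$.

To *branch* on a small obstruction means the following. For each branch $B$ of Lemma 3 with $|B|\le k$, apply $B$, call the same procedure with budget $k-|B|$, and add the cost of $B$ to the triples obtained. Then return the union of the results.

**Solve$(G,k)$**

1. Discard all components that are unit interval graphs. If none remains, return $\{(0,0,0)\}$.
2. If $h\ge2$ components remain, call Solve on each with budget $k-h+1$, and return all sums of one triple from each call. (Return $\emptyset$ if $h>k$.)
3. Apply (F1). If it finds a small obstruction, branch on it.
4. Otherwise $G$ is a non-chordal PHCA graph. Collect the costs given by (F3) for $p=0,\dots,k$. If $G$ has at most $8k$ twin classes, also collect the results of Rooted$(G,r,k,0)$ for one vertex $r$ of each class. Return everything collected.

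**Rooted$(G,r,k,j)$**, where $j$ counts the operations made since $r$ was chosen.

1. Apply Lemma 4 to the component $K$ of $G$ containing $r$. If it finds a small obstruction, branch on it, increasing $j$ by $|B|$. Omit the branches that delete $r$ or involve the pendant vertex.
2. Otherwise $K$ is a unit interval graph. If $G-K$ has at most $j$ vertices, return Solve$(G-K,k)$. If it has more, return $\emptyset$.

**Lemma 6.** Every triple returned by Solve$(G,k)$ is at least the cost of some solution. For every solution $H$ of size at most $k$, some returned triple is at most the cost of $H$.

*Proof.* Each returned triple counts a sequence of operations that produces a unit interval graph. This gives the first statement.

We prove the second by induction on $k+|V(G)|$. In step 2, each of the $h$ components needs an operation of $H$, so none receives more than $k-h+1$. Step 3 is correct by Lemma 3. In step 4, case (a) of Lemma 5 is covered by (F3).

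Consider case (b), with solution $H_1$ and vertex $r$. Exchanging two twins is an automorphism, so we may assume that $r$ is the representative tried by the algorithm. Let $K_1$ be the component of $r$ in $G\cap H_1$.

The graph $H_1^r$ is a solution for $G^r$ with the same operations as $H_1$. By repeated use of Lemma 3, some sequence of branches in Rooted performs only operations of $H_1$. None of these branches is omitted. Let $G'$ be the graph with which this sequence reaches step 2 of Rooted, and let $K$ be the component of $r$ in $G'$.

No vertex or edge of $G\cap H_1$ has been deleted, so $K_1\subseteq K$. Each vertex of $G'-K$ has an edge to $K_1$ in $G$, and this edge has been deleted. These edges are distinct, so $G'-K$ has at most $j$ vertices.

Thus Solve is called on $G'-K$. The graph $H_1-K$ is a solution for it that uses only the remaining operations of $H_1$. The induction hypothesis finishes the proof. ∎

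### 3.4 Proof of Theorem 1

By Lemma 6, it suffices to check whether Solve$(G,k)$ returns a triple within the budgets. A solution is recovered by storing one sequence of operations with each triple.

Twin classes can be computed in linear time by partition refinement. Each call therefore takes time $k^{O(1)}(n+m)$, excluding recursive calls.

Call a node of the recursion tree a *guess* if it executes step 4 of Solve. A guess has at most $8k$ children. Suppose a path from the root contains guesses on graphs with $n_0,n_1,\dots,n_s$ vertices. Between guesses $i-1$ and $i$, the path passes through step 2 of Rooted. That step removes a nonempty component, so $n_i<n_{i-1}$. Its test ensures that the budget has dropped by at least $n_i$ since guess $i-1$. Therefore
$$\frac{s(s+1)}2\le n_1+\dots+n_s\le k.$$
So a path contains at most $1+\sqrt{2k}$ guesses, and the tree has depth $O(k)$.

Since (1) is strict, it also holds for some $\beta$ with $2\le\beta<10.7$. Give the root weight $1$. Give each child of a guess $1/(8k)$ times the weight of its parent, where $k$ is the initial budget. Give every other child $\beta^{-d}$ times the weight of its parent, where $d$ is the drop in budget.

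The children of a node have total weight at most that of the node. This follows from (1) and, for step 2 of Solve, from $h\beta^{1-h}\le1$. Every node has weight at least $\beta^{-k}(8k)^{-1-\sqrt{2k}}$. Hence there are at most $\beta^k(8k)^{1+\sqrt{2k}}$ leaves, and the total time is
$$\beta^k\,2^{O(\sqrt k\log k)}(n+m)=O(10.7^k(n+m)).$$

If vertex deletions are forbidden, omit their branches and use only $p=0$ in step 4. The same analysis applies with some $\beta<6.04$. ∎

## 4. The kernel

We may assume $k\le n$, since otherwise the instance is already small. The number $k$ stays fixed throughout this section, even when $k_1$ decreases.

A yes-instance can be made a unit interval graph by at most $k$ vertex deletions, one for each operation. So by (F4) we either reject or find a set $X$ with $|X|\le6k$ such that $P=G-X$ is a unit interval graph. Fix an umbrella order $\prec$ of $P$.

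Partition $V(P)$ into *layers* by repeatedly taking the first remaining vertex together with its remaining neighbors. The layers have the following property, which all our rules maintain:

> Each layer is a nonempty interval of $\prec$ and a clique, and every edge of $P$ lies within one layer or joins consecutive layers.

A *cell* is a maximal set of vertices in one layer that are twins in $P$. By (U1), cells are intervals. For a cell $T$, let $\widehat T$ be the union of $T$ and the next cell, if there is one. A vertex $x\in X$ is *mixed* on a subset of $V(P)$ if it has both a neighbor and a non-neighbor there.

We give four reduction rules. Cells are recomputed after each application. We call a replacement of $G$ by $G'$ *safe* if, for every solution of size at most $k$ for either graph, the other graph has a solution of no greater cost. For a rule that deletes a vertex, one direction follows by restriction.

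### 4.1 Vertices that must be deleted

**Lemma 7.** Let $H$ be a solution that deletes $d$ vertices, let $U$ be the set of untouched vertices of $P$, and let $x\in X\cap V(H)$. Then $N_G(x)\cap U$ meets at most four layers, and $x$ is mixed on $\widehat T\cap U$ for at most $12d+24$ cells $T$.

*Proof.* Among any five layers, three are pairwise non-consecutive. Untouched neighbors of $x$ in these three would form a claw with $x$ in $H$. This proves the first statement.

Break each of these at most four layers between consecutive cells that are distinguished by a deleted vertex of $P$. Each deleted vertex causes at most two breaks, so we get at most $2d+4$ *pieces*. Consecutive cells in a piece are distinguished by a vertex of $V(P)\cap V(H)$.

Suppose that $u\prec v\prec w$ are untouched vertices in distinct cells of one piece, and that $x$ is adjacent to $u$ and $w$ but not to $v$. By (U2) in $P$, some vertex of $H$ distinguishes $u$ from both $v$ and $w$. Likewise some vertex of $H$ distinguishes $w$ from both $u$ and $v$. Finally, $x$ distinguishes $v$ from both $u$ and $w$. These relations also hold in $H$, where $uvw$ is a triangle. But by (U2) in $H$, no vertex distinguishes the middle vertex of a triangle from both others. So no such $u,v,w$ exist.

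It follows that $x$ is mixed on $\widehat T\cap U$ for at most four sets $\widehat T$ contained in a given piece. Indeed, among five such sets three are disjoint, and they would supply $u,v,w$. At most two further sets $\widehat T$ meet the piece. The total is at most $6(2d+4)$. ∎

**Rule 1.** If $x\in X$ has neighbors in more than $2k+4$ layers, or is mixed on $\widehat T$ for more than $16k+24$ cells $T$, delete $x$ and decrease $k_1$ by one. Reject if $k_1$ becomes negative.

Each touched vertex of $P$ lies in one layer and in at most two sets $\widehat T$. So by Lemma 7, every solution of size at most $k$ deletes such an $x$. Hence Rule 1 gives an equivalent instance.

### 4.2 Large cells

**Rule 2.** Let $w$ belong to a cell $T$. Suppose that for every $Z\subseteq X$ with $|Z|\le2$, at least $2k+1$ vertices of $T$ precede $w$ and have the same neighbors in $Z$ as $w$. Then delete $w$.

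**Lemma 8.** Rule 2 is safe.

*Proof.* Let $H$ be a solution for $G-w$ of size at most $k$. Represent it by $f:V(H)\to\mathbb R$, with distinct $a,b$ adjacent exactly when $|f(a)-f(b)|\le1$. The untouched vertices of $T\setminus\{w\}$ form a nonempty clique. Their positions therefore span an interval $I$ of length at most $1$.

For $a\in V(H)$, put
$$I_a=\{t\in I:\ |t-f(a)|\le1\iff aw\in E(G)\}.$$
This set is convex, because $I$ is shorter than $[f(a)-1,f(a)+1]$.

Let $a,b\in V(H)$, possibly equal. The condition of the rule for $Z=\{a,b\}\cap X$ gives an untouched $u\in T\setminus\{w\}$ with $N_H[u]\cap\{a,b\}=N_G[w]\cap\{a,b\}$. Hence $f(u)\in I_a\cap I_b$.

By Helly's theorem on the line, all the sets $I_a$ share a point. Placing $w$ there extends $H$ to a solution for $G$ with no new operation. ∎

### 4.3 Large cliques with many cells

A vertex $v$ of $P$ is *quiet* if the $k+1$ vertices immediately before it and the $k+1$ vertices immediately after it exist and have the same neighbors in $X$ as $v$.

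**Rule 3.** Let $W$ consist of $4k+3$ consecutive vertices of a layer. Suppose that all vertices of $W$ are quiet, and so are all vertices of $P$ that distinguish two vertices of $W$. Then delete the middle vertex $w$ of $W$.

**Lemma 9.** Rule 3 is safe.

*Proof.* Let $H$ be a solution for $G-w$ of size at most $k$. Choose untouched $u,v\in W$ with $u\prec w\prec v$. The sets
$$A^*=N_P[u]\setminus N_P[v],\qquad C^*=N_P[u]\cap N_P[v],\qquad B^*=N_P[v]\setminus N_P[u]$$
are consecutive intervals of $\prec$, in this order, and $W\subseteq C^*$.

Each of $W,A^*,B^*$ is an interval of quiet vertices, so no vertex of $X$ is mixed on it. Together with (U1), this gives
$$N_G[u]\cap N_G[v]\subseteq N_G[w]\subseteq N_G[u]\cup N_G[v]. \tag{2}$$
If $A^*=B^*=\emptyset$, add $w$ to $H$ as a twin of $u$, and we are done. Otherwise assume by symmetry that $A^*\ne\emptyset$.

Take an umbrella order $<$ of $H$ with $u<v$. Define $A,C,B$ from $N_H[u]$ and $N_H[v]$ in the same way. They are consecutive intervals of $<$. Since $u$ and $v$ are untouched, $A=A^*\cap V(H)$ and $B=B^*\cap V(H)$. Let $M=\{z:u\le z\le v\}\subseteq C$. By (U1),
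$$C\subseteq N_H[z]\subseteq A\cup C\cup B\qquad\text{for all }z\in M. \tag{3}$$

*Step 1: $M\cap X=\emptyset$.* Suppose $x\in M\cap X$. Let $Y^-$ be the $k+1$ vertices immediately before $A^*$ in $\prec$, and $Y^+$ the $k+1$ vertices immediately after it. By quietness these vertices exist, and in $G$ the vertex $x$ is adjacent to all or none of $Y^-\cup Y^+$.

The set $Y^-$ avoids $N_G[u]\cup N_G[v]$. Also $Y^+\subseteq C^*\setminus\{w\}$, because at least $2k+1$ vertices of $C^*$ precede $w$. Now apply (3) to $x$. In the "all" case, every vertex of $Y^-$ is deleted or loses its edge to $x$. In the "none" case, every vertex of $Y^+$ is deleted or gains an edge to $x$. Both cases need $k+1$ operations, a contradiction.

*Step 2: we may assume that $<$ agrees with $\prec$ on $A$ and on $B$.* Suppose $a,a'\in A$ satisfy $a\prec a'$ and $a'<a$. Exchange the names of $a$ and $a'$ in $H$ and in its order. For every other vertex $z$, this exchanges the statuses of the pairs $za$ and $za'$ in $H$. The cost of these two pairs can change only if $z$ distinguishes $a$ and $a'$ in both $G$ and $H$.

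Such a $z$ lies in $P$. Apply (U2) to the triangle $a\prec a'\prec u$ in $P$ and to the triangle $a'<a<u$ in $H$. This gives
$$za'\in E(G)\iff z\in N_G[u]\iff z\in N_H[u]\iff za\in E(H).$$
So both pairs were flipped before the exchange, and neither is flipped afterwards.

The exchange therefore does not increase the cost. It keeps $u,v$ untouched and preserves the sets $A,B,C,M$. Repeated exchanges sort $A$. The symmetric argument, using $v$, sorts $B$.

*Step 3: inserting $w$.* In the order of $H$, replace $M$ by $M^+=M\cup\{w\}$, sorted by $\prec$. This is possible because $M^+\subseteq C^*$ by Step 1. Define $H'$ to agree with $H$ outside $M^+$. Make each vertex of $M^+$ adjacent to all other vertices of $C\cup\{w\}$, to its $G$-neighbors in $A\cup B$, and to nothing else. By (2) and (3), every operation of $H'$ is an operation of $H$.

It remains to check that closed neighborhoods in $H'$ are intervals. Note that $A\prec M^+\prec B$.

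- A vertex of $M^+$ sees a suffix of $A$, all of $C\cup\{w\}$, and a prefix of $B$.
- For $a\in A$, the interval $N_H[a]$ contains $u$ but not $v$. So $N_H[a]\setminus M$ is an interval ending just before $M$. In $H'$ it is extended by a prefix of $M^+$. The case of $B$ is symmetric.
- Every other vertex saw all or none of $M$, and correspondingly sees all or none of $M^+$.

Thus $H'$ is a solution for $G$ of no greater cost. ∎

### 4.4 Long stretches

For $g\in V(P)$, let $E_g$ be the set of edges $yz$ of $P$ with $y\preceq g\prec z$. Their ends lie in the layer of $g$ and the two layers next to it. Let $\gamma_p(g)$ be the least number of edges of $E_g$ that remain after deleting at most $p$ vertices.

This number is computable in polynomial time. In the bipartite graph formed by $E_g$, the neighborhoods on each side are nested and grow toward $g$. So it is optimal to delete the vertices nearest to $g$ on each side, and we try all ways to divide $p$ between the sides.

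**Rule 4.** Suppose that $16k+16$ consecutive layers have no neighbor in $X$. Divide them, from left to right, into:

- $2k+1$ *left windows* of three layers each;
- one spacer layer;
- a *core* of $k+2$ *groups* of four layers each;
- one spacer layer;
- $2k+1$ *right windows* of three layers each.

For each $p=0,\dots,k$, choose a vertex $g_p$ minimizing $\gamma_p$ over the core. Take a group $L_1,L_2,L_3,L_4$ that contains none of these vertices. Replace $L_2\cup L_3$ by a single new layer $Q$. This layer is a clique of $k+1$ vertices, adjacent to all of $L_1\cup L_4$ and to nothing else.

Closed neighborhoods in $P$ remain intervals, and the layer property is maintained. Let $G'$ be the resulting graph.

Fix a left window $\Omega_1$ and a right window $\Omega_2$. In either graph, the *corridor* is the union of the layers from $\Omega_1$ to $\Omega_2$, inclusive. A *$(p,q)$-cut* is a partition $(Z_1,S,Z_2)$ of the corridor with $\Omega_i\subseteq Z_i$, with $|S|\le p$, and with at most $q$ edges between $Z_1$ and $Z_2$.

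**Lemma 10.** If $p+q\le k$, then $G$ has a $(p,q)$-cut if and only if $G'$ has one.

*Proof.* Take a $(p,q)$-cut of $G'$. The set $(L_1\cup L_4)\setminus S$ lies on one side. Otherwise each of the $k+1$ vertices of $Q$ would be in $S$ or have an edge to $L_1\cup L_4$ that crosses the cut. Removing $Q$ and putting $L_2\cup L_3$ on that side gives a $(p,q)$-cut of $G$.

Conversely, take a $(p,q)$-cut of $G$, with corridor $R$. Call an edge $yz$ with $y\prec z$ *forward* if $y\in Z_1$ and $z\in Z_2$. Keeping $S$ fixed and $\Omega_i\subseteq Z_i$, choose $(Z_1,Z_2)$ to minimize the number of forward edges, and subject to this to maximize $|Z_1|$. There are at most $q$ forward edges.

We claim that $Z_1\prec Z_2$. Otherwise there are $y\prec z$, consecutive in $R\setminus S$, with $y\in Z_2$ and $z\in Z_1$. Neither lies in $\Omega_1\cup\Omega_2$. Write $N^-$ and $N^+$ for the sets of earlier and later neighbors. Moving $y$ to $Z_1$ must increase the number of forward edges, and moving $z$ to $Z_2$ cannot decrease it. Hence
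$$|N^+(y)\cap Z_2|>|N^-(y)\cap Z_1|,\qquad |N^-(z)\cap Z_1|\ge|N^+(z)\cap Z_2|.$$
But the umbrella property gives $N^+(y)\cap Z_2\subseteq N^+(z)$ and $N^-(z)\cap Z_1\subseteq N^-(y)$. This is a contradiction.

Let $g$ be the last vertex of $Z_1$. Every edge of $E_g$ that avoids $S$ is forward, so $\gamma_p(g)\le q$. If $g$ lies in the core, replace $g$ by $g_p$ and $S$ by an optimal deletion set for $\gamma_p(g_p)$. In either case, keep in $S$ only the ends of edges of $E_g$.

Now $g$ is outside the chosen group, so $E_g$ is the same in $G$ and $G'$. The set $S$ avoids $\Omega_1\cup\Omega_2$; if $S$ was replaced, this is ensured by the spacer layers. Removing $S$ from the corridor of $G'$ and dividing the rest just after $g$ gives a $(p,q)$-cut. ∎

**Lemma 11.** Rule 4 is safe.

*Proof.* We turn a solution $H$ for $G$ of size at most $k$ into a solution for $G'$. The same argument works with $G$ and $G'$ exchanged.

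Choose a left window $\Omega_1$ and a right window $\Omega_2$ without touched vertices. Let $R$ and $R'$ be the corridors in $G$ and $G'$. Let $D$ and $D'$ be their parts strictly between the two windows, and let $O=V(G)\setminus R=V(G')\setminus R'$. We define a unit interval graph $J$ in two cases.

*Case 1: $G\cap H$ has a path from $\Omega_1$ to $\Omega_2$ inside $R$.* Put $J=G'[R']$.

*Case 2: there is no such path.* Suppose $H$ deletes $p$ vertices and $q$ edges inside $D$. The windows are untouched, so these deletions give a $(p,q)$-cut of $G$. By Lemma 10, $G'$ has a $(p,q)$-cut $(Z_1,S,Z_2)$. Let $J$ be the disjoint union of $G'[Z_1]$ and $G'[Z_2]$.

Put $H'=(H-D)\cup J$. It arises from $G'$ by the operations of $H$ inside $O$ and, in Case 2, the deletions of the new cut. So it costs no more than $H$.

Both $H-D$ and $J$ are induced subgraphs of $H'$. Thus an induced claw, net, tent or hole in $H'$ must contain some $o\in O$ and some $d\in D'$. Every $o$–$d$ path in $H'$ passes through all three layers of $\Omega_1$ or of $\Omega_2$, and so has length at least four. The claw, net and tent have diameter at most three. Only a hole remains to be excluded.

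A hole consists of two $o$–$d$ paths whose interiors are disjoint and mutually non-adjacent. Layers are cliques, so a window traversed by one path is avoided by the other. Hence one path traverses $\Omega_1$ and the other traverses $\Omega_2$. This has three consequences:

- each of $\Omega_1,\Omega_2$ induces a connected graph;
- some set $O_0\subseteq O$ is connected in $H$ and has neighbors in both windows;
- $J$ contains a path between the two windows.

By the last point we are in Case 1. So some set $D_0\subseteq D$ is connected in $H$ and has neighbors in both windows. In $H$, contract each of the three layers of $\Omega_1$ to a vertex, and contract $O_0\cup\Omega_2\cup D_0$ to a vertex. These four vertices induce a $C_4$, contradicting the chordality of $H$. ∎

### 4.5 Proof of Theorem 2

Apply Rules 1–4 exhaustively. Each can be tested and applied in polynomial time. Rules 1–3 delete a vertex and leave all layers nonempty. Rule 4 decreases the number of layers and creates $k+1$ vertices. So there are $O(kn)$ applications, and the resulting instance is equivalent to the original one.

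Suppose the resulting graph has a solution $H$ of size at most $k$ that deletes at most $k_1$ vertices. We bound the number of vertices of the graph. Put $\kappa=(k_1+1)k$, and let $U$ be the set of untouched vertices of $P$. Call a cell $T$ *special* if some vertex of $X$ is mixed on $\widehat T$. Let $m_T$ be the number of vertices of $X$ mixed on $T\cap U$. Then:

1. $O(\kappa)$ layers have a neighbor in $X$;
2. $O(\kappa)$ cells are special;
3. $\sum_Tm_T=O(\kappa)$.

Indeed, each of the at most $k_1$ deleted vertices of $X$ contributes $O(k)$ to each count, because Rule 1 does not apply. Each of the at most $6k$ other vertices of $X$ contributes $O(k_1+1)$ through its adjacency to $U$, by Lemma 7. Touched vertices of $P$ account for at most $2k$ further layers and $4k$ further special cells.

By the first count, and because Rule 4 does not apply, there are $O(k\kappa)$ layers.

Call a cell *loud* if it contains a vertex that is not quiet. Such a vertex is within $k+1$ positions of an end of the order or of a vertex in a special cell. By the second count there are $O(k\kappa)$ loud cells.

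*Vertices in loud cells.* Let $w\in T\cap U$. Rule 2 does not apply to $w$. So for some $Z\subseteq X$ with $|Z|\le2$, the vertex $w$ is among the first $2k+1$ members of
$$\{u\in T\cap U: N_G(u)\cap Z=N_G(w)\cap Z\}.$$
Dropping from $Z$ the vertices that are not mixed on $T\cap U$ does not change this set. Hence there are at most $(2m_T+1)^2$ such sets for $T$, and
$$|T\cap U|\le(2k+1)(2m_T+1)^2.$$
Since $m_T\le6k$, the third count gives $\sum_Tm_T^2=O(k\kappa)$. The loud cells therefore contain $O(k^2\kappa)$ vertices in total, including the at most $2k$ touched ones.

*The other vertices.* Break the order at every layer boundary. For every loud cell, also break it at both ends of the cell and at both ends of the cell's closed neighborhood in $P$. This gives $O(k\kappa)$ blocks.

A block outside the loud cells consists of quiet vertices, and every vertex of $P$ that distinguishes two of its members is quiet. Rule 3 does not apply, so the block has at most $4k+2$ vertices. These blocks contain $O(k^2\kappa)$ vertices in total.

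Adding $X$, we find that a reduced yes-instance has at most $c(k_1+1)k^3$ vertices, for an absolute constant $c$. If the reduced graph is larger, we reject. Otherwise we output it.

No rule increases a budget, so setting $k_1=k_3=0$ gives the kernel for edge deletion. When $k_1=0$, the rules and the size bound depend only on $k$. They are therefore valid simultaneously for all pairs $(k_2,k_3)$ with $k_2+k_3=k$, which gives the kernel for edge editing. ∎
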